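\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\zz}{\mathfrak z}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\title[Valdivia compacta and convergent sequences]{Valdivia compacta and small compact spaces without convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correa and Tausk used $\diamondsuit$ to construct a ccc Valdivia compactum of weight $\omega_1$ with no $G_\delta$ points and no nontrivial convergent sequences outside a dense $\Sigma$-subset. We obtain a separable example, which maps irreducibly onto $2^{\omega_1}$, assuming only that some infinite compact space of weight $\omega_1$ has no nontrivial convergent sequences. This assumption is weaker than CH and is necessary for our conclusion. We also show that under $\mathrm{MA}(\omega_1)$ there are no ccc examples of any weight, and that the continuum is a sharp bound for their weight.
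\end{abstract}

\maketitle

\section{Introduction}

This article has two aims: to remove the principle $\diamondsuit$ from the counterexample given by Correa and Tausk in \cite{CT} to the conjecture below, and to find out which set-theoretic assumptions such a counterexample requires. The conjecture was proposed in \cite[Section~4]{Ext}.
\begin{conjecture}
Every nonempty Valdivia compactum with the countable chain condition (ccc) and without $G_\delta$ points contains a nontrivial convergent sequence that lies, together with its limit, outside a dense $\Sigma$-subset.
\end{conjecture}
Here compact spaces are Hausdorff and a sequence is {\em nontrivial\/} if it is not eventually constant. We write $\Sigma(\Gamma)$ for the set of those $x\in\R^\Gamma$ whose support $\supp x=\{\gamma:x(\gamma)\ne0\}$ is countable. The preimage of $\Sigma(\Gamma)$ under an embedding of a compact space $K$ into $\R^\Gamma$ is a {\em $\Sigma$-subset\/} of $K$, and $K$ is {\em Valdivia\/} when one of its $\Sigma$-subsets is dense (see \cite{AMN,Kalenda}). Following \cite{KM,CT}, we call $K$ {\em small\/} when its weight is at most $\omega_1$.

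The Conjecture arose from an attempt to prove, under the continuum hypothesis (CH), that $c_0$ and $C(K)$ have a nontrivial twisted sum whenever $K$ is a nonmetrizable Valdivia compactum. Avil\'es, Marciszewski and Plebanek \cite{AMP} later proved this under CH for all nonmetrizable compacta, by other means. As for the Conjecture itself, an example without ccc was given in \cite[Proposition~4.7]{Ext}, and \cite[Theorem~4.1]{CT} provides a small counterexample under $\diamondsuit$. We know of no other counterexample in the literature. The construction in \cite{CT} produces a Suslin tree along the way, and it leaves open the status of the Conjecture under CH, as well as its consistency.

\smallskip

The hypothesis that we use is $\zz=\omega_1$, where $\zz$ denotes the least weight of an infinite compact space without nontrivial convergent sequences. The space $\beta\omega$ shows that $\omega_1\le\zz\le\cc$, so this hypothesis follows from CH. By results of Brian and Dow \cite{BD}, it also follows from $\mathfrak b=\non(\mathcal N)=\omega_1$, which holds after adding any number of random reals to a model of CH.

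Our main result (Theorem~\ref{thm:main}) is that {\em $\zz=\omega_1$ holds if and only if the Conjecture has a small counterexample that maps irreducibly onto $2^{\omega_1}$}. Such a space is separable and has no point of countable $\pi$-character. Moreover, if ``$G_\delta$ points'' is replaced in the Conjecture by ``points of countable $\pi$-character'', then the resulting statement is equivalent to $\zz>\omega_1$.

For the Conjecture as originally stated, we prove that it follows from $\mathrm{MA}(\omega_1)$. It is therefore false under CH and independent of $\mathrm{ZFC}+\neg\mathrm{CH}$. We also show that the existence of an arbitrary small counterexample implies $\cov(\mathcal M)=\mathfrak h=\omega_1$ and that it is equivalent to $\zz=\omega_1$ when $\mathfrak d=\omega_1$. We have not been able to decide whether this last equivalence holds when $\mathfrak d>\omega_1$. Finally, every counterexample has weight at most $\cc$, and a Luzin set of cardinality $\cc$ yields one of weight exactly $\cc$. In particular, in the Cohen model the Conjecture is false, although it is true for small spaces.

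\smallskip

The article is arranged as follows. Section~\ref{sec:prelim} collects known facts on retractions, irreducible maps and the cardinal $\zz$. In Section~\ref{sec:complement} we study the complement of a dense $\Sigma$-subset and derive the necessary conditions mentioned above. The main theorem is proved in Section~\ref{sec:small}, and the space of weight $\cc$ is constructed in Section~\ref{sec:large}.

\section{Retractions and irreducible maps}\label{sec:prelim}

We write $w(K)$ for the weight of $K$ and refer to \cite{Blass} for the standard cardinal characteristics of the continuum. When $K$ is a Valdivia compactum with a dense $\Sigma$-subset $S$, we may and do assume that $K\subset\R^\Gamma$, that $S=K\cap\Sigma(\Gamma)$ and that each of the open sets
\[U_\gamma=\{x\in K:x(\gamma)\ne0\},\quad\gamma\in\Gamma,\]
is nonempty. Then $\Gamma$ is the union of the supports of the points of any dense subset of $S$. Hence, if $K$ is nonmetrizable, we have $|\Gamma|=w(K)$.

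\begin{defin}
A Valdivia compactum $K$ with a dense $\Sigma$-subset $S$ has {\em property\/} (NS) if no point of $K\setminus S$ is the limit of a nontrivial sequence in $K$.
\end{defin}
Since $S$ is sequentially closed, (NS) says exactly that the subspace $K\setminus S$ has no nontrivial convergent sequences. By \cite[Proposition~4.4 and Remark~4.5]{Ext}, it holds if and only if $[0,\omega]\times[0,\omega_1]$ does not embed in $K$, so the choice of $S$ is immaterial. Thus a counterexample to the Conjecture is a nonempty ccc Valdivia compactum with (NS) and without $G_\delta$ points.

For $J\subset\Gamma$, let $r_J:\R^\Gamma\to\R^\Gamma$ be the map that replaces the coordinates outside $J$ by zero. The set $J$ is called {\em good\/} if $r_J[K]\subset K$. Every infinite subset of $\Gamma$ is contained in a good set of the same cardinality (\cite[Lemma~1.2]{AMN}), and the union of a chain of good sets is good because $K$ is closed. We will also use two classical facts: a continuous real function on a compact subset of $\R^\Gamma$ depends on countably many coordinates, and a compact space that is not scattered maps continuously onto $[0,1]$.

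\smallskip

A continuous surjection between compact spaces is {\em irreducible\/} if it maps no proper closed subset onto the range or, equivalently, if every nonempty open subset of its domain contains a fiber. Compositions of irreducible maps are irreducible. By Zorn's Lemma, every continuous surjection between compact spaces restricts to an irreducible surjection on some closed subset. A point $x$ has {\em countable $\pi$-character\/} if there is a countable family of nonempty open sets such that every neighborhood of $x$ contains one of them. This is the case for every $G_\delta$ point of a compact space.

\begin{lem}\label{thm:irreducible}
If a compact space $K$ admits an irreducible map $\chi$ onto $2^{\omega_1}$, then $K$ is separable and has no point of countable $\pi$-character.
\end{lem}
\begin{proof}
Choose one preimage of each point of a countable dense subset of $2^{\omega_1}$. The closure of the chosen points is mapped onto $2^{\omega_1}$, so it equals $K$. If open sets $V_n$, $n\in\omega$, witnessed that $x\in K$ has countable $\pi$-character, then the nonempty open sets $2^{\omega_1}\setminus\chi[K\setminus V_n]$ would witness the same for $\chi(x)$. But $2^{\omega_1}$ has no such point.
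\end{proof}

We will need the following two results.
\begin{teo}[Shapirovski\u\i\ \cite{Shapirovskii}]\label{thm:Shap}
A nonempty compact space with no point of countable $\pi$-character maps continuously onto $[0,1]^{\omega_1}$.
\end{teo}

A set $U$ {\em splits\/} a set $A$ if $A\cap U$ and $A\setminus U$ are both infinite.
\begin{teo}[Brian and Dow {\cite[Sections~2 and~4]{BD}}]\label{thm:BD}
Suppose that there is a family of at most $\omega_1$ open subsets of $2^\omega$ such that every infinite subset of $2^\omega$ is split by one of them. Then $\zz=\omega_1$. Such a family exists if $\mathfrak b=\non(\mathcal N)=\omega_1$.
\end{teo}

\section{The complement of a dense $\Sigma$-subset}\label{sec:complement}

In this section $K\subset\R^\Gamma$ is a nonempty Valdivia compactum and $S=K\cap\Sigma(\Gamma)$ is dense in $K$. We begin with the restrictions that (NS) imposes on ccc spaces.

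\begin{prop}\label{thm:MA}
If $K$ has ccc and {\rm(NS)}, then $w(K)\le\cc$. If, in addition, $\mathrm{MA}(\omega_1)$ holds, then $K$ is metrizable. In particular, $\mathrm{MA}(\omega_1)$ implies the Conjecture.
\end{prop}
\begin{proof}
Suppose that $w(K)>\cc$, so that $|\Gamma|>\cc$. In a ccc compact space, every family of $\cc^+$ nonempty open sets has $\cc^+$ members with a common point (\cite{AT}). Applying this to the sets $U_\gamma$, we find $x\in K$ with $|\supp x|>\omega_1$. Choose good sets $J_0\subset J_1\subset\cdots$ of cardinality $\omega_1$ such that $J_0\cap\supp x$ is uncountable and each $J_{n+1}\setminus J_n$ meets $\supp x$. The points $r_{J_n}(x)\in K$ are distinct and converge to a point with uncountable support, contradicting (NS).

Now assume $\mathrm{MA}(\omega_1)$ and suppose that $K$ is nonmetrizable. Take a good set $J$ of cardinality $\omega_1$ and let $L=r_J[K]\subset K$. This is a ccc compact space of weight at most $\omega_1$, so $\mathrm{MA}(\omega_1)$ implies that it has a countable dense subset $D$ (see \cite{Fremlin}). Each $U_\gamma$ with $\gamma\in J$ meets $L$, and hence $D$. Therefore some $x\in D$ has uncountable support. The point $x$ is not isolated in $L$, because $r_J[S]\subset S$ is dense in $L$. The traces on $D\setminus\{x\}$ of the neighborhoods of $x$ thus form a filter of infinite sets with a base of cardinality at most $\omega_1$. By $\mathrm{MA}(\omega_1)$, some infinite set is almost contained in all of them. This set is a sequence converging to $x$, which again contradicts (NS).
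\end{proof}

The next proposition gives the necessity of the hypothesis in our main theorem.
\begin{prop}\label{thm:cube}
If $K$ maps continuously onto $[0,1]^{\omega_1}$, then $K\setminus S$ contains an infinite compact set of weight at most $\omega_1$. Hence, if $K$ also has {\rm(NS)}, then $\zz=\omega_1$.
\end{prop}
\begin{proof}
Fix a continuous surjection
\[f:K\longrightarrow[0,1]\times\prod_{\alpha<\omega_1}Q_\alpha,\]
where each $Q_\alpha$ is a copy of $[0,1]^{\omega_1}$. There is a good set $J$ of cardinality $\omega_1$ such that $f=f\circ r_J$ on $K$. Then $L=r_J[K]$ is a compact subset of $K$ of weight at most $\omega_1$, and $f|_L$ is still surjective. Write $J$ as an increasing union of countable sets $J_\alpha$, $\alpha<\omega_1$. The set $L\cap S$ is the union of the compact metrizable sets $L_\alpha=\{x\in L:\supp x\subset J_\alpha\}$. The projection of $f[L_\alpha]$ to $Q_\alpha$ is metrizable, so it omits a point $c_\alpha$. The compact set
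\[L\cap f^{-1}\big[[0,1]\times\{(c_\alpha)_{\alpha<\omega_1}\}\big]\]
is infinite and disjoint from every $L_\alpha$.
\end{proof}

When $K$ is small and merely has no $G_\delta$ points, there is a Borel substitute for this compact set.
\begin{lem}\label{thm:curve}
If $K$ is small and has no $G_\delta$ points, then there is an injective map $g:2^\omega\to K\setminus S$ all of whose coordinates are Borel functions.
\end{lem}
\begin{proof}
Write $\Gamma$ as the union of a continuous increasing chain $(J_\alpha)_{\alpha<\omega_1}$ of countable good sets, and put $r_\alpha=r_{J_\alpha}|_K$ and $K_\alpha=r_\alpha[K]$. The sets $K_\alpha$ are compact and metrizable, and they increase to $S$. Having no isolated points, $K$ maps continuously onto $[0,1]$. Such a map depends on countably many coordinates, so we can choose $J_0$ with $K_0$ uncountable. Fix an embedding $g_0:2^\omega\to K_0$.

Let $A_\alpha=r_\alpha[K_{\alpha+1}\setminus K_\alpha]$. The set $K_{\alpha+1}\setminus K_\alpha$ is $\sigma$-compact, and every continuous surjection between compact metric spaces has a Borel right inverse. Hence there is a Borel map $s_\alpha:K_\alpha\to K_{\alpha+1}$ such that $r_\alpha\circ s_\alpha$ is the identity, $s_\alpha(t)\notin K_\alpha$ for $t\in A_\alpha$, and $s_\alpha(t)=t$ for $t\notin A_\alpha$. Define Borel maps $g_\alpha:2^\omega\to K_\alpha$ by setting $g_{\alpha+1}=s_\alpha\circ g_\alpha$ and taking pointwise limits at limit ordinals. These limits exist because $r_\beta\circ g_\alpha=g_\beta$ for $\beta\le\alpha$. In the same way we obtain $g:2^\omega\to K$ with $r_\alpha\circ g=g_\alpha$ for all $\alpha<\omega_1$. The map $g$ is injective and has Borel coordinates.

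Suppose that $t=g(y)$ belongs to $K_\alpha$ for some $y$ and $\alpha$. For all $\beta\ge\alpha$ we have $g_\beta(y)=t$, and therefore $t\notin A_\beta$. Let $x\in K$ satisfy $r_\alpha(x)=t$. We claim that $r_\beta(x)=t$ for all $\beta\ge\alpha$. Indeed, if $r_\beta(x)=t$, then $t\notin A_\beta$ forces $r_{\beta+1}(x)\in K_\beta$, so that $r_{\beta+1}(x)=t$; limit steps follow from the continuity of the chain. Thus $x=t$, and $\{t\}=r_\alpha^{-1}(t)$ is a $G_\delta$ subset of $K$, a contradiction.
\end{proof}

The first assertion below is an analogue of Koppelberg's inequality $\cov(\mathcal M)\le\zz$ (see \cite{BD}). The use of a splitting family in the proof of the second is taken from \cite[Section~2]{BD}.
\begin{prop}\label{thm:necessary}
Suppose that $K$ is small, has {\rm(NS)} and has no $G_\delta$ points. Then $\cov(\mathcal M)=\mathfrak h=\omega_1$. If $\mathfrak d=\omega_1$, then also $\zz=\omega_1$.
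\end{prop}
\begin{proof}
Take $g$ as in Lemma~\ref{thm:curve} and let $\mathcal B$ consist of the preimages of the rational open intervals under the coordinates of $g$. This is a family of at most $\omega_1$ Borel subsets of $2^\omega$. By (NS), it has the following property:
\begin{itemize}
\item[($\dagger$)] for every $y\in2^\omega$ and every sequence $(y_n)_{n\in\omega}$ in $2^\omega\setminus\{y\}$, there is $B\in\mathcal B$ such that $y\in B$ and $y_n\notin B$ for infinitely many $n$.
\end{itemize}

Suppose that $\cov(\mathcal M)>\omega_1$. Each $B\in\mathcal B$ differs from an open set by a meager set. Removing all these meager sets from $2^\omega$ leaves a dense set $D$ in which each $B\cap D$ is relatively open. As $D$ has no isolated points, some $y\in D$ is the limit of a sequence in $D\setminus\{y\}$. This contradicts ($\dagger$).

Suppose that $\mathfrak h>\omega_1$, and identify $2^\omega$ with the power set of $\omega$. Call an infinite set $A\subset\omega$ {\em homogeneous\/} for $B\in\mathcal B$ if, for all $k\in A$ and $s\subset[0,k]$, the set
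\[\big\{s\cup E:\text{$E$ is an infinite subset of $A\setminus[0,k]$}\big\}\]
is either contained in $B$ or disjoint from $B$. By the Galvin--Prikry theorem \cite{GP}, for each Borel set and each infinite $A\subset\omega$ there is an infinite $A'\subset A$ whose infinite subsets lie all inside or all outside that Borel set. Applying it finitely many times after each choice of an element $k$, we see that every infinite set has a subset that is homogeneous for $B$. Since $\mathfrak h>\omega_1$, there is an infinite $y\subset\omega$ that, for each $B\in\mathcal B$, is almost contained in a set $A_B$ homogeneous for $B$. Let $y_n$ be $y$ with its $n$-th element removed. Given $B$, take $k\in A_B$ with $y\setminus[0,k]\subset A_B$ and put $s=y\cap[0,k]$. Homogeneity shows that $y\in B$ implies $y_n\in B$ for all large $n$. This contradicts ($\dagger$).

Finally, assume that $\mathfrak d=\omega_1$. Then $\omega^\omega$ is a union of $\omega_1$ compact sets, and hence so is each $B\in\mathcal B$. Let $\mathcal U$ be the family of the complements of all the compact sets so obtained, and write each $U\in\mathcal U$ as a disjoint union of clopen sets $U^k$, $k\in\omega$. Since $\mathfrak s\le\mathfrak d$, there is a splitting family $\mathcal A$ on $\omega$ of cardinality $\omega_1$. Any infinite $Y\subset2^\omega$ contains an injective sequence $(y_n)_{n\in\omega}$ converging to a point $y$ different from all its terms. By ($\dagger$), some $U\in\mathcal U$ omits $y$ and contains infinitely many $y_n$. Each $U^k$ contains only finitely many of them, so the set of $k$ such that $U^k$ contains some $y_n$ is infinite. If $A\in\mathcal A$ splits this set, then $\bigcup_{k\in A}U^k$ splits $Y$. There are at most $\omega_1$ open sets of this form, so Theorem~\ref{thm:BD} gives $\zz=\omega_1$.
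\end{proof}

\section{The small counterexample}\label{sec:small}

We can now state the main result.
\begin{teo}\label{thm:main}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\zz=\omega_1$;
\item[(ii)] there is a zero-dimensional Valdivia compactum of weight $\omega_1$ that has {\rm(NS)} and maps irreducibly onto $2^{\omega_1}$;
\item[(iii)] there is a nonempty separable Valdivia compactum of weight $\omega_1$ that has {\rm(NS)} and no point of countable $\pi$-character;
\item[(iv)] there is a nonempty ccc Valdivia compactum that has {\rm(NS)} and no point of countable $\pi$-character;
\item[(v)] there is a Valdivia compactum that has {\rm(NS)} and maps continuously onto $[0,1]^{\omega_1}$.
\end{itemize}
\end{teo}

\begin{cor}
\leavevmode
\begin{itemize}
\item[(a)] If $\mathfrak b=\non(\mathcal N)=\omega_1$, and in particular under CH, the Conjecture has a separable counterexample of weight $\omega_1$.
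\item[(b)] If $\mathfrak d=\omega_1$, then the Conjecture has a small counterexample if and only if $\zz=\omega_1$.
\item[(c)] The Conjecture is independent of $\mathrm{ZFC}+\neg\mathrm{CH}$.
\end{itemize}
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:main} with Theorem~\ref{thm:BD} for (a) and with Proposition~\ref{thm:necessary} for (b). The Conjecture fails in the random model by (a), and it holds under $\mathrm{MA}(\omega_1)$ by Proposition~\ref{thm:MA}. This gives (c).
\end{proof}

The substance of Theorem~\ref{thm:main} is the implication from (i) to (ii). As in \cite{KM,CT}, the space $K$ will be the limit of an inverse sequence of compact metric spaces $K_\alpha$ whose bonding maps are retractions. To obtain (NS), we map a fixed space $X\subset[0,1]^{\omega_1}$ without nontrivial convergent sequences onto each $K_\delta$. A nonzero coordinate $x(\alpha)$ of a point $x\in K$ will record, for every $\delta\le\alpha$, the first $\alpha$ coordinates of a point of $X$ lying over $x|_\delta$, and these records will be consistent with one another. Convergence to a point with uncountable support then lifts to convergence in $X$.

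\subsection{Construction of the inverse sequence}
Assume that $\zz=\omega_1$. An infinite scattered compact space has a nontrivial convergent sequence, so a witness to $\zz=\omega_1$ maps continuously onto $[0,1]$. Passing to the preimage of the Cantor set, we obtain a compact space
\[X\subset[0,1]^{\omega_1}\]
that has no nontrivial convergent sequences and maps continuously onto every nonempty compact metric space.

Fix a copy $C\subset[1,2]$ of the Cantor set and let $H=\{0\}\cup C$. For each $\alpha<\omega_1$, fix a continuous surjection
\[(\lambda_\alpha^\delta)_{\delta\le\alpha}:C\longrightarrow\prod_{\delta\le\alpha}[0,1]^\alpha.\]
For $\alpha\le\omega_1$, let $\chi_\alpha:H^\alpha\to2^\alpha$ send each point to the characteristic function of its support. This map is continuous, because $0$ is isolated in $H$.

We will choose compact sets $K_\alpha\subset H^\alpha$, $\alpha\le\omega_1$, and continuous surjections $q_\delta:X\to K_\delta$, $\delta<\omega_1$. Once $q_\delta$ has been chosen, we define, for $\delta\le\alpha\le\omega_1$ and $t\in H^\alpha$:
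\begin{multline*}
X^\delta(t)=\big\{p\in X:\text{$q_\delta(p)=t|_\delta$ and}\\
\text{$p|_\beta=\lambda_\beta^\delta\big(t(\beta)\big)$ for all $\beta\in\supp t$ with $\beta\ge\delta$}\big\}.
\end{multline*}
The set of pairs $(t,p)$ with $p\in X^\delta(t)$ is closed in $H^\alpha\times X$. Consequently, each $X^\delta(t)$ is compact and $\{t\in H^\alpha:X^\delta(t)\ne\emptyset\}$ is closed.

\begin{lem}\label{thm:construction}
The sets $K_\alpha$ and the maps $q_\delta$ can be chosen so that, for every $\alpha\le\omega_1$:
\begin{enumerate}
\item if $\beta<\alpha$, then the restriction to $\beta$ of each point of $K_\alpha$ belongs to $K_\beta$, and the extension by zeros of each point of $K_\beta$ belongs to $K_\alpha$;
\item $\chi_\alpha$ maps $K_\alpha$ irreducibly onto $2^\alpha$;
\item $X^\delta(t)\ne\emptyset$ for all $t\in K_\alpha$ and $\delta<\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
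We proceed by recursion, starting with the one-point space $K_0=H^0$. Suppose that $\alpha<\omega_1$ and that $K_\alpha$ has been defined. It is a nonempty compact metric space, so we can choose a continuous surjection $q_\alpha:X\to K_\alpha$. Now $X^\delta(t)\ne\emptyset$ for all $t\in K_\alpha$ and all $\delta\le\alpha$, since $X^\alpha(t)=q_\alpha^{-1}(t)$. Identify $H^{\alpha+1}$ with $H^\alpha\times H$ and consider the compact set
\[Z_\alpha=\big\{u\in K_\alpha\times C:\text{$X^\delta(u)\ne\emptyset$ for all $\delta\le\alpha$}\big\}.\]
The projection $Z_\alpha\to K_\alpha$ is surjective. Indeed, given $t\in K_\alpha$, pick $p_\delta\in X^\delta(t)$ for each $\delta\le\alpha$, and then pick $c\in C$ with $\lambda_\alpha^\delta(c)=p_\delta|_\alpha$ for all $\delta\le\alpha$. The point $u=(t,c)$ satisfies $p_\delta\in X^\delta(u)$ for all $\delta\le\alpha$. Let $Y_\alpha$ be a closed subset of $Z_\alpha$ that projects irreducibly onto $K_\alpha$, and set
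\[K_{\alpha+1}=\big(K_\alpha\times\{0\}\big)\cup Y_\alpha.\]
Condition (1) is clear. Condition (3) holds on $Y_\alpha$ by definition, and it holds on $K_\alpha\times\{0\}$ because appending a zero to $t$ does not change $X^\delta(t)$. The map $\chi_{\alpha+1}$ sends these two clopen pieces of $K_{\alpha+1}$ irreducibly onto $2^\alpha\times\{1\}$ and $2^\alpha\times\{0\}$, respectively. This gives (2).

For a limit ordinal $\alpha\le\omega_1$, set
\[K_\alpha=\big\{t\in H^\alpha:\text{$t|_\beta\in K_\beta$ for all $\beta<\alpha$}\big\}.\]
Again (1) is clear. For $t\in K_\alpha$ and $\delta<\alpha$, the set $X^\delta(t)$ is the intersection of the decreasing family of nonempty compact sets $X^\delta(t|_\beta)$, $\delta<\beta<\alpha$, which proves (3). The compact set $\chi_\alpha[K_\alpha]$ projects onto $2^\beta$ for all $\beta<\alpha$, so it equals $2^\alpha$. Finally, any nonempty open subset $V$ of $K_\alpha$ contains a set $\{t\in K_\alpha:t|_\beta\in W\}$, with $\beta<\alpha$ and $W$ nonempty and open in $K_\beta$. The set $W$ contains the fiber of $\chi_\beta|_{K_\beta}$ over some $\epsilon\in2^\beta$. Then $V$ contains the fiber of $\chi_\alpha|_{K_\alpha}$ over any extension of $\epsilon$, and (2) follows.
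\end{proof}

\begin{lem}\label{thm:NS}
The space $K=K_{\omega_1}$ is Valdivia and has {\rm(NS)}.
\end{lem}
\begin{proof}
By (1), for each $x\in K$ and $\alpha<\omega_1$, the extension of $x|_\alpha$ by zeros belongs to $K$. Hence $S=K\cap\Sigma(\omega_1)$ is dense in $K$.

Suppose that $x\in K\setminus S$ is the limit of a sequence $(x_n)_{n\in\omega}$ in $K\setminus\{x\}$. Choose $\delta<\omega_1$ such that $x_n|_\delta\ne x|_\delta$ for all $n$. By (3), we can pick $p\in X^\delta(x)$ and $p_n\in X^\delta(x_n)$. We have $p_n\ne p$ for all $n$, since
\[q_\delta(p_n)=x_n|_\delta\ne x|_\delta=q_\delta(p).\]
Let $\beta\in\supp x$ with $\beta\ge\delta$. Then $\beta\in\supp x_n$ for all large $n$, and so
\[p_n|_\beta=\lambda_\beta^\delta\big(x_n(\beta)\big)\longrightarrow\lambda_\beta^\delta\big(x(\beta)\big)=p|_\beta.\]
Since $\supp x$ is unbounded in $\omega_1$, it follows that $p_n\to p$. This contradicts the choice of $X$.
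\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). By Lemmas~\ref{thm:construction} and \ref{thm:NS}, the space $K=K_{\omega_1}$ is Valdivia, has (NS) and maps irreducibly onto $2^{\omega_1}$. Being a nonmetrizable closed subset of $H^{\omega_1}$, it is zero-dimensional and has weight $\omega_1$. Thus (ii) holds. Lemma~\ref{thm:irreducible} shows that (ii) implies (iii), and (iii) trivially implies (iv). Theorem~\ref{thm:Shap} shows that (iv) implies (v), and Proposition~\ref{thm:cube} that (v) implies (i).
\end{proof}

\section{A counterexample of weight $\cc$}\label{sec:large}

We finish by showing that the bound in Proposition~\ref{thm:MA} can be attained with $\cc$ arbitrarily large. A {\em Luzin set\/} is an uncountable subset of $2^\omega$ that has countable intersection with every meager set.

\begin{teo}\label{thm:large}
If there is a Luzin set of cardinality $\cc$, then there is a Valdivia compactum of weight $\cc$ that has {\rm(NS)}, has no $G_\delta$ points and is the support of a Radon probability measure. In particular, it is a counterexample to the Conjecture.
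\end{teo}

The hypothesis holds after adding $\kappa$ Cohen reals, for any infinite cardinal $\kappa$ with $\kappa^\omega=\kappa$, and it implies $\cov(\mathcal M)=\cc$. When $\cc>\omega_1$, it therefore excludes small counterexamples, by Proposition~\ref{thm:necessary}. The proof combines the tree of \cite[Proposition~4.7]{Ext} with the method of Haydon \cite{Haydon} and Kunen \cite{Kunen}, in which one repeatedly splits closed sets of positive measure that avoid prescribed null sets.

\subsection{Construction of the measure}
Let $\{l_\gamma:\gamma<\cc\}$ be an injectively enumerated Luzin set, let $N$ be a comeager null subset of the group $2^\omega$, and put $N_\gamma=N+l_\gamma$. For each $p\in2^\omega$, the set
\[E_p=\{\gamma<\cc:p\notin N_\gamma\}\]
is countable. Let $\Omega=2^\omega\times2^\cc$, with its usual product measure. We write its points as $(p,a)$ with $a\subset\cc$, and we put $r_J(p,a)=(p,a\cap J)$ for $J\subset\cc$. Let $\Sigma$ be the set of points $(p,a)$ with $a$ countable, so that $|\Sigma|=\cc$.

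Choose a set $G\subset\cc$ and points $z_\gamma=(p_\gamma,a_\gamma)\in\Sigma$, $\gamma\in G$, such that $a_\gamma\cup E_{p_\gamma}\subset\gamma$ and each $z\in\Sigma$ is listed on a set of indices of order type $\omega_1$. To do this, assign to the points $z=(p,a)$ of $\Sigma$ pairwise disjoint subsets of $\cc$ of cardinality $\cc$, and keep from each of these its first $\omega_1$ elements above $a\cup E_p$.

Define countable sets $J_\gamma\subset\gamma$ by recursion. If $\gamma\notin G$, let $J_\gamma=\emptyset$. If $\gamma\in G$, let $J_\gamma=D_\gamma\cup\bigcup_{\beta\in D_\gamma}J_\beta$, where
\[D_\gamma=a_\gamma\cup E_{p_\gamma}\cup\{\beta\in G\cap\gamma:z_\beta=z_\gamma\}.\]
Call $J\subset\cc$ {\em saturated\/} if $J_\gamma\subset J$ for all $\gamma\in J$. Each $J_\gamma$ is saturated, and every countable set is contained in a countable saturated set.

We will define closed sets $F_\gamma\subset r_{J_\gamma}[\Omega]$, $\gamma<\cc$. They determine a map $\Phi:\Omega\to\Omega$, $\Phi(p,e)=(p,a)$, through the recursive rule
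\[\gamma\in a\iff\text{$\gamma\in e$ and $(p,a\cap J_\gamma)\in F_\gamma$}.\]
Each coordinate of $\Phi$ is a Borel function of countably many coordinates. If $J$ is saturated, then $r_J\circ\Phi$ is determined by the sets $F_\gamma$ with $\gamma\in J$, and its value at $(p,e)$ depends only on $(p,e\cap J)$. Let $\mu_J$ be the Radon probability measure on $\Omega$ that agrees with the distribution of $r_J\circ\Phi$ on clopen sets, and let $K_J$ be its support.

Suppose that $F_\beta$ has been defined for $\beta<\gamma$. Then $\mu_{J_\gamma}$ is already determined. It is concentrated on the compact metrizable space $r_{J_\gamma}[\Omega]$, on which we fix a metric, and it vanishes on $N_\gamma\times2^\cc$. If $\gamma\in G$ and $z_\gamma\in K_{J_\gamma}$, choose for each $k\ge1$ a compact subset $C_k$ of the ball of radius $1/k$ around $z_\gamma$ that has positive $\mu_{J_\gamma}$-measure and is disjoint from $N_\gamma\times2^\cc$. Set
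\[F_\gamma=\{z_\gamma\}\cup\bigcup_{k\ge1}C_k.\]
In all other cases, set $F_\gamma=\emptyset$. This completes the recursion, and we let $K=K_\cc$.

\begin{lem}\label{thm:largeValdivia}
The set $K\cap\Sigma$ is dense in $K$, the space $K$ has no $G_\delta$ points, and $w(K)=\cc$.
\end{lem}
\begin{proof}
Let $J$ be saturated. Since $\mu_J$ is the image of $\mu_\cc$ under $r_J$, we have $K_J=r_J[K]$. A basic neighborhood of a point of $K_J$ has the form
\[W=W_0\cap\{(p,a):a\cap I=\emptyset\},\]
where $W_0$ is clopen, $W_0=r_J^{-1}[W_0]$, and $I$ is a finite set disjoint from $J$. The events $\Phi(p,e)\in W_0$ and $e\cap I=\emptyset$ are independent, so $\mu_\cc(W)\ge2^{-|I|}\mu_J(W_0)>0$. Thus $r_J[K]\subset K$, and it follows that $K\cap\Sigma$ is dense in $K$.

Next we show that
\begin{equation}\label{eq:extend}
\text{if $\gamma\in G$ and $z_\gamma\in K$, then $(p_\gamma,a_\gamma\cup\{\gamma\})\in K$.}
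\end{equation}
Indeed, $z_\gamma=r_{J_\gamma}(z_\gamma)\in K_{J_\gamma}$. Let $W$ be an open neighborhood of $z_\gamma$ in $r_{J_\gamma}[\Omega]$. The probability that $\Phi(p,e)=(p,a)$ satisfies $r_{J_\gamma}(p,a)\in W$ and $\gamma\in a$ equals $\frac12\mu_{J_\gamma}(W\cap F_\gamma)$, which is positive. Hence $(p_\gamma,a_\gamma\cup\{\gamma\})$ belongs to $K_{J_\gamma\cup\{\gamma\}}\subset K$.

If $x$ were a $G_\delta$ point of $K$, there would be a countable saturated set $J$ such that $x$ is the only point of $K$ that $r_J$ sends to $r_J(x)$. Then $x=r_J(x)\in\Sigma$, so $x=z_\gamma$ for some $\gamma\in G\setminus J$, and \eqref{eq:extend} gives a second such point. Finally, $K$ contains $K_\emptyset=2^\omega\times\{\emptyset\}$. By \eqref{eq:extend}, there are therefore $\cc$ coordinates that do not vanish identically on $K$, and so $w(K)=\cc$.
\end{proof}

\begin{lem}\label{thm:almostdisjoint}
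If $(p,a)$ and $(p',a')$ are distinct points of $K$, then $a\cap a'$ is countable.
\end{lem}
\begin{proof}
Fix $(p,a)\in K$. For each $\gamma$, the condition ``$\gamma\notin a$ or $(p,a\cap J_\gamma)\in F_\gamma$'' defines a closed set containing the range of $\Phi$, so it holds on $K$. Let $\widehat E_p$ be the smallest saturated set containing $E_p$, which is countable, and put $A=a\setminus\widehat E_p$. For $\gamma\in A$ we have $p\in N_\gamma$, so the definition of $F_\gamma$ gives
\[\gamma\in G,\qquad z_\gamma=(p,a\cap J_\gamma),\qquad\widehat E_p\subset J_\gamma\subset\gamma.\]

We prove by induction on $\gamma\in A$ that $a\cap\gamma\subset J_\gamma$. Otherwise, let $\beta$ be the least element of $(a\cap\gamma)\setminus J_\gamma$. Then $\beta\in A$, and $z_\beta=(p,a\cap\beta)$ by the induction hypothesis. If some $\eta\in a\cap J_\gamma$ were greater than $\beta$, then $\eta\in A$, because $\widehat E_p\subset\beta$; the induction hypothesis would give $\beta\in J_\eta\subset J_\gamma$, which is false. By the minimality of $\beta$, we conclude that $a\cap J_\gamma=a\cap\beta$. Thus $z_\gamma=z_\beta$ and $\beta\in D_\gamma\subset J_\gamma$, a contradiction.

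We have shown that $(p,a\cap\gamma)=z_\gamma$ for all $\gamma\in A$. In particular, if $a$ is uncountable, then it has order type $\omega_1$. Now let $(p',a')\in K$ with $a\cap a'$ uncountable. The set $(a\cap a')\setminus(\widehat E_p\cup\widehat E_{p'})$ is cofinal in both $a$ and $a'$, and each of its elements $\gamma$ satisfies $(p,a\cap\gamma)=z_\gamma=(p',a'\cap\gamma)$. Hence $(p,a)=(p',a')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The space $K$ is the support of $\mu_\cc$, so it has ccc. In view of Lemma~\ref{thm:largeValdivia}, only (NS) remains to be checked. If $(p,a)\in K$ is the limit of a sequence of points $(p_n,a_n)$ of $K$ different from it, then $a=\bigcup_{n\in\omega}(a\cap a_n)$. By Lemma~\ref{thm:almostdisjoint}, the set $a$ is countable, that is, $(p,a)\in\Sigma$.
\end{proof}

\end{document}
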